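\documentclass[10pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\renewcommand{\Vec}{\mathbf{Vec}}
\newcommand{\Filt}{\mathbf{Filt}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\N}{\mathcal N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Equivariant bundles on toroidal spherical varieties\\ via vector fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
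\maketitle

\section{Introduction}
In this note we give a short proof of the classification of equivariant vector
bundles on neutralizable toroidal spherical varieties announced by Asok and Parson
({\em cf.} \cite[Theorem 4.10]{AP}). The classification encodes a bundle by its
fiber at a point of the open orbit. This fiber is a representation of the
stabilizer, and it carries one filtration for each boundary divisor. The
filtrations obey two conditions: i) the compatibility condition {\bf (K)} of
Klyachko's theory for toric varieties ({\em cf.} \cite{Klyachko}), and ii) a
transversality condition {\bf (C)}, which Kato discovered for smooth embeddings of
reductive groups ({\em cf.} \cite{Kato}). Asok proved full faithfulness for all
spherical varieties ({\em cf.} \cite[Theorem 5.2]{Asok}), so the main problem is
to decide which filtered representations occur.

The proof outlined in \cite{AP} uses descent to replace the action groupoid by a
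semi-direct product of a torus with a group scheme $\N$ over a toric slice. It then
requires that $\N$ be smooth with connected fibers, and it extends representations
of $\N$ across the boundary by a Lie-theoretic argument that is deferred to a
sequel. Mason-Brown and Tao later used a stabilizer group scheme over a line to
treat varieties with two orbits ({\em cf.} \cite{MBT}). We keep the toric slice, but
we work with the Lie algebra of the acting group $G$ itself. Since $G$ already acts
on the bundle over the open orbit, we need only show that this action has no poles
along the boundary, and Taylor's formula does that. No groupoids or group schemes
enter the proof, and the only result on spherical varieties that we quote is the
local structure theorem. The same argument removes the neutralizability hypothesis,
if the filtrations are indexed by $\Q$.

The smallest example already shows how the argument goes. Throughout, $k$ is an
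algebraically closed field of characteristic $0$, and $\Vec^G(X)$ is the category of
$G$-equivariant vector bundles on $X$. Let $G=\PGL_2$ act diagonally on
$X=\pone\times\pone$, and let $H$ be the stabilizer of $x=(1,0)$.

\begin{thm}[{{\em cf.} \cite[Theorem 1.1]{AP}}]
\label{thm:example}
Passing to the fiber at $x$ identifies $\Vec^G(X)$ with the category of
finite-dimensional representations $(V,\rho)$ of $H$ equipped with a finite
decreasing filtration $F^\bullet$ such that
\begin{itemize}
\item[{\bf (C)}] $d\rho(\Lie(H))\,F^iV\subset F^{i-1}V$ for all $i$.
\end{itemize}
\end{thm}

\subsubsection*{Overview}
Section \ref{s:extension} gives an infinitesimal criterion for extending an
equivariant bundle. Section \ref{s:example} applies it by hand to the example; the
later sections do not depend on this calculation. Section \ref{s:general} states and
proves the classification, Theorem \ref{thm:main}. Section \ref{s:remarks} recovers
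Kato's condition and treats the non-neutralizable case.

\section{Vector fields, equivariance, and extension}
\label{s:extension}
Varieties are irreducible, and points are $k$-points. The Lie algebras of
$G,H,Q,\dots$ are written $\g,\h,\q,\dots$, and $\g_y$ is the Lie algebra of the
stabilizer of a point $y$.

Let $G$ be a connected linear algebraic group, $X$ a normal $G$-variety, and
$X^o\subset X$ a non-empty $G$-stable open subset. A {\em boundary divisor} is a
prime divisor of $X$ that misses $X^o$. Boundary divisors are $G$-stable, because $G$
is connected. Every prime divisor of $G\times X$ that misses $G\times X^o$ has the
form $G\times D$ for a boundary divisor $D$.

Fix $E^o$ in $\Vec^G(X^o)$. The group $G$ acts on the rational sections of $E^o$ by
$(gw)(y)=g\cdot w(g^{-1}y)$. Differentiating at $g=e$ gives an action of $\g$. If
$w$ is regular at $y\in X^o$, then restricting $g$ to the stabilizer of $y$ shows
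that
\begin{equation}
\label{eq:isotropy}
(\xi w)(y)=\xi\cdot w(y)\qquad(\xi\in\g_y),
\end{equation}
where the right side is the isotropy action of $\g_y$ on the fiber $E^o_y$.

\begin{defn}
An {\em extension} of $E^o$ over an open subset $Y\subset X$ is a vector bundle $E$
on $Y$ identified with $E^o$ over $Y\cap X^o$. We regard the local sections of $E$ as
rational sections of $E^o$. The extension is {\em $\g$-stable} if $\xi w$ is a section
of $E$ over $Y'$ whenever $\xi\in\g$ and $w$ is a section of $E$ over an open subset
$Y'\subset Y$.
\end{defn}

The following is a form of the classical principle that, in characteristic $0$, a
connected group preserves what its Lie algebra preserves.

\begin{prop}
\label{prop:extension}
Suppose that $GY=X$. An extension $E$ of $E^o$ over $Y$ is the restriction of a
$G$-equivariant extension over $X$ if and only if it is $\g$-stable.
\end{prop}

\begin{proof}
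Necessity follows by differentiating the action. Suppose that $E$ is $\g$-stable, and
let $w$ be a section of $E$ over an open subset $Y'\subset Y$. We claim that
\[
\Psi(g,y)=(gw)(y)\in E_y\quad\text{is regular on}\quad
W=\{(g,y)\in G\times Y : g^{-1}y\in Y'\}.
\]
It is regular where $y\in X^o$, and $W$ is normal. So if the claim fails, then $\Psi$
has a pole of some order $m>0$ along a divisor $G\times D$ that meets $W$, where $D$
is a boundary divisor. Being $G$-stable, $D$ meets $Y'$. Choose an open subset
$Z\subset Y'$ that meets $D$, meets no other boundary divisor, and on which the ideal
of $D$ has a generator $f$. Then $\Psi'=f(y)^m\Psi$ is regular on $W\cap(G\times Z)$,
which contains $\{e\}\times Z$, and $\Psi'$ does not vanish identically along
$G\times D$.

Differentiate $\Psi'$ in the variable $g$ along left-invariant vector fields
$\xi_1,\dots,\xi_r\in\g$, with $r\geq0$. The factor $f(y)^m$ does not depend on $g$,
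so
\[
(\xi_1\cdots\xi_r\Psi')(e,y)=f(y)^m\,(\xi_1\cdots\xi_r w)(y)
\]
for $y\in Z\cap X^o$. By $\g$-stability $\xi_1\cdots\xi_rw$ is regular on $Z$. Hence
the identity holds on all of $Z$, and its right side vanishes on $Z\cap D$. Thus for
each $y\in Z\cap D$ the function $g\mapsto\Psi'(g,y)$ has zero Taylor series at $e$.
Since $k$ has characteristic $0$ and $G$ is irreducible, this function is zero. So
$\Psi'$ vanishes identically along $G\times D$, a contradiction. The claim follows.

The translate $gE$ is an extension of $E^o$ over $gY$, and the claim gives
$gE\subset E$ over $gY\cap Y$, as sheaves of rational sections. Therefore $gE\subset
hE$ over $gY\cap hY$ for all $g,h\in G$, and equality holds by symmetry. The
translates thus glue to an extension $\widetilde E$ over $GY=X$, on which every
element of $G$ acts by an automorphism. Applied to local frames, the claim shows that
the action map $G\times\widetilde E\to\widetilde E$ is a morphism over a neighborhood
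of $\{e\}\times Y$. It is then a morphism everywhere, because
$g\cdot v=h_1\cdot(h_1^{-1}gh_2)\cdot h_2^{-1}v$ for any fixed $h_1,h_2\in G$.
\end{proof}

\section{Vector fields and local structure in the example}
\label{s:example}
Theorem \ref{thm:example} is a special case of Theorem \ref{thm:main}. Here we show
directly where its condition {\bf (C)} comes from.

Let $X^o\subset\pone\times\pone$ be the complement of the diagonal, and let
$Y={\mathbb A}^2$ have coordinates $z_1,z_2$. The group $B$ of affine maps of the line
preserves $Y$ and acts simply transitively on $Y\cap X^o$, where $f=z_1-z_2$ is
invertible. Given $(V,\rho,F^\bullet)$, let $E^o=G\times^HV$, and for $v\in V$ define
a section of $E^o$ over $Y\cap X^o$ by $\tilde v(bx)=b\cdot v$ for $b\in B$. The sections
$f^{-i}\tilde v$ with $v\in F^iV$ generate a $B$-equivariant extension $E$ over $Y$. A
basis of $V$ adapted to the filtration gives a frame of $E$, and it shows that
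$f^{-i}\tilde v$ is a section of $E$ only if $v\in F^iV$.

The Lie algebra $\g$ has a basis $\xi_0,\xi_1,\xi_2$, where $\xi_j$ acts on functions
as $z_1^j\partial_1+z_2^j\partial_2$. The first two span $\Lie(B)$ and so preserve $E$.
Hence $E$ is $\g$-stable exactly when it is preserved by
\[
\kappa=\xi_2-(z_1+z_2)\,\xi_1+z_1z_2\,\xi_0 .
\]
The operator $\kappa$ kills functions, so it acts $\mathcal O_Y$-linearly on sections.
Its value $\eta=\xi_2-\xi_1$ at $x$ spans $\h$, and its value at $bx$ is
$f(bx)\,\Ad(b)\eta$. By \eqref{eq:isotropy},
\[
\kappa\bigl(f^{-i}\tilde v\bigr)=f^{-(i-1)}\,\widetilde{d\rho(\eta)v}.
\]
So $E$ is $\g$-stable if and only if {\bf (C)} holds. By Proposition
\ref{prop:extension}, this is the condition for $E$ to come from $\Vec^G(X)$.

\begin{rem}
In \cite{AP}, Theorem \ref{thm:example} is stated over an arbitrary field of
characteristic $0$. Our argument covers that case too. All the bundles and maps
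involved are defined over the ground field, regularity can be tested over its
algebraic closure, and the translates of $Y$ by rational points of $G$ cover $X$.
\end{rem}

\section{The classification for toroidal spherical varieties}
\label{s:general}

\subsubsection*{Toroidal spherical varieties}
Let $G$ be a connected reductive group with Borel subgroup $B$. Let $(X,x)$ be a
spherical $(G,B)$-variety, that is, a normal $G$-variety in which $Bx$ is open. Put
$X^o=Gx$ and $H=G_x$. Remove from $X$ the $B$-stable prime divisors that are not
$G$-stable, and call the remaining open subset $Y$ (it is $X_B$ in \cite{AP}). We
assume that $X$ is {\em toroidal}, which means that $GY=X$. Let $P\supset B$ be the
stabilizer of $Y$, and let $U$ be its unipotent radical.

\begin{thm}[{Local structure, {\em cf.} \cite{BLV}, \cite{BP}, \cite[Theorem 29.1]{Timashev}}]
\label{thm:local}
There are a Levi factor $L$ of $P$ and an $L$-stable closed subvariety $S\subset Y$
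containing $x$ with the following properties. The action map $U\times S\to Y$ is an
isomorphism. The group $L$ acts on $S$ through a quotient torus $A$, and $S$ is a
toric $A$-variety with open orbit $S\cap X^o=Ax\cong A$.
\end{thm}

Fix such $L$ and $S$. Let $\Sigma$ be the fan of $S$, let $\Sigma(1)$ be its set of
rays, and let $n_\alpha\in \mathrm X_*(A)$ be the primitive generator of
$\alpha\in\Sigma(1)$.

\begin{defn}[{{\em cf.} \cite[Definition 4.5]{AP}}]
The variety $(X,x)$ is {\em neutralizable} if its weight lattice $\mathrm X^*(A)$ is a
direct summand of $\mathrm X^*(B)$ or, equivalently, if $L\to A$ has a section.
\end{defn}

For the rest of this section $X$ is neutralizable. We fix any section and use it to
view $A$ as a subgroup of $L$. The group $Q=UA$ then preserves $Y$, and
$q\mapsto qx$ is an isomorphism from $Q$ onto $Y^o=Y\cap X^o$.

\subsubsection*{Filtrations}
For $E$ in $\Vec^A(S)$, the fiber $V=E_x$ has the filtrations
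\begin{equation}
\label{eq:filtration}
F^i_\alpha V=\{v\in V : t^{-i}\,n_\alpha(t)\cdot v\text{ has a limit in $E$ as }t\to0\}
\qquad(\alpha\in\Sigma(1),\ i\in\Z).
\end{equation}
We include the proof of Klyachko's theorem, since it is brief and we reuse it in
\S\ref{s:remarks}.

\begin{thm}[{{\em cf.} \cite[Theorem 2.2.1]{Klyachko}}]
\label{thm:Klyachko}
The functor $E\mapsto(V,\{F_\alpha^\bullet\})$ is an equivalence from $\Vec^A(S)$ to
the category of finite-dimensional vector spaces with filtrations satisfying
\begin{itemize}
\item[{\bf (K)}] every cone $\sigma\in\Sigma$ admits a grading
$V=\bigoplus_{\chi\in \mathrm X^*(A)}V^\sigma_\chi$ such that
$F^i_\alpha V=\bigoplus_{\langle\chi,n_\alpha\rangle\geq i}V^\sigma_\chi$ for all $i$ and
all rays $\alpha$ of $\sigma$.
\end{itemize}
A tensor product of bundles has the filtrations
$F_\alpha^l(V\otimes V')=\sum_{i+j=l}F_\alpha^iV\otimes F_\alpha^jV'$.
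\end{thm}

\begin{proof}
Over the affine chart $S_\sigma$, choose $A$-eigensections of $E$ that form a basis at
a point of the closed orbit. The locus where they fail to be a basis is closed and
$A$-stable, and it misses the closed orbit, so it is empty. Thus
$E|_{S_\sigma}=S_\sigma\times V$ for some $A$-module structure on $V$. This gives
{\bf (K)} and the formula for tensor products.

Given two such product bundles, a linear map $\phi:V\to V'$ extends to a unique
equivariant map over $Ax$. At the point $ax$, its block from weight $\chi$ to weight
$\chi'$ is the corresponding block of $\phi$ multiplied by $(\chi'-\chi)(a)$. The map
is therefore regular on $S_\sigma$ if and only if
$\langle\chi'-\chi,n_\alpha\rangle\geq0$ for all non-zero blocks and all rays $\alpha$ of
$\sigma$. This says that $\phi$ preserves those filtrations $F_\alpha^\bullet$, and full
faithfulness follows. Finally, an object satisfying {\bf (K)} defines a product bundle
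on each chart. By the same criterion, the identity of $V$ glues these bundles on
overlaps.
\end{proof}

Since $Y=U\times S$, restriction $\Vec^Q(Y)\to\Vec^A(S)$ is an equivalence; its
inverse is pullback along the projection. So Theorem \ref{thm:Klyachko} also describes
$\Vec^Q(Y)$. In particular:
\begin{itemize}
\item[$(*)$] {\em For $E,E'$ in $\Vec^Q(Y)$, a $Q$-equivariant map
$E|_{Y^o}\to E'|_{Y^o}$ is regular on $Y$ if and only if its fiber at $x$ preserves the
filtrations.}
\end{itemize}

\subsubsection*{Splitting the vector fields}
The bundle $K$ below generalizes the line spanned by $\kappa$ in \S\ref{s:example}. For
smooth $X$ it is the familiar kernel of the map from $\g$ to the logarithmic tangent
bundle ({\em cf.} \cite{BB}, \cite[\S2.1]{Brion}). The second component of the map
$\theta$ in the proof is the orbit-structure morphism of \cite{AP}.

\begin{prop}
\label{prop:split}
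There is a $Q$-equivariant subbundle $K\subset Y\times\g$ such that $K_y=\g_y$ for
$y\in Y^o$ and $Y\times\g=(Y\times\q)\oplus K$.
\end{prop}

\begin{proof}
For $y\in Y^o$ write $y=u(y)a(y)x$ with $u(y)\in U$ and $a(y)\in A$. The map $u$ is
regular on all of $Y=U\times S$. We claim that
\[
\theta(g,y)=\bigl(u(gy)\,u(y)^{-1},\ a(gy)\,a(y)^{-1}\bigr)\in U\times A
\]
is regular on $\Omega=\{(g,y)\in G\times Y: gy\in Y\}$. Only the second component is in
question. Let $f=\chi\circ a$ for a character $\chi$ of $A$. The function $f(gy)/f(y)$
is a unit on the part of $\Omega$ where $y\in X^o$. For a boundary divisor $D$, the
automorphism $(g,y)\mapsto(g,gy)$ of $G\times X$ preserves $G\times D$, so $f(gy)$ and
$f(y)$ have the same order along $G\times D$. By normality their quotient is a unit on
$\Omega$, which proves the claim.

Differentiating $\theta$ in $g$ at $e$ gives a bundle map
$p:Y\times\g\to Y\times(\mathfrak u\oplus\mathfrak a)$. For $y\in Y^o$, the map
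$\theta(\cdot,y)$ is the orbit map of $y$ followed by an isomorphism $Y^o\to U\times A$,
so $\ker p_y=\g_y$. For $g\in U$ we have $\theta(g,y)=(g,e)$, and for $g\in A$ the second
component of $\theta(g,y)$ is $g$. Hence $p_y$ maps $\q$ isomorphically onto
$\mathfrak u\oplus\mathfrak a$ for every $y\in Y$. So $K=\ker p$ is a subbundle
complementary to $Y\times\q$. It is $Q$-stable because its dense open subset $K|_{Y^o}$
is.
\end{proof}

As $K_x=\h$, formula \eqref{eq:filtration} puts filtrations on $\h$. Because $K$ is
closed in $Y\times\g$, they are
\begin{equation}
\label{eq:h}
F^i_\alpha\h=\h\cap\bigoplus_{\langle\chi,n_\alpha\rangle\geq i}\g_\chi ,
\end{equation}
where the $\g_\chi$ are the weight spaces for the adjoint action of $A$.

\begin{rem}
These are the filtrations used in \cite{AP}, where they are defined through the
bundle $\Lie(\N)$. To see this, let $\Omega_S=\Omega\cap(G\times S)$, and let
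$\mathcal Y_1\subset\Omega_S$ be the subscheme where $gy\in S$, that is, where the first
component of $\theta$ is $e$. The orbit-structure morphism is given by a map
$\tau:\mathcal Y_1\to A$ with $gy=\tau(g,y)y$, and $\N=\tau^{-1}(e)$. Since $A$ acts
freely on $Ax$, the map $\tau$ equals the second component of $\theta$ where $y\in Ax$.
It does so everywhere, because $U\times\mathcal Y_1\cong\Omega_S$ shows that
$\mathcal Y_1$ is a variety. Thus $\N$ is the scheme-theoretic fiber of
$\theta|_{\Omega_S}$ over $(e,e)$, and $\Lie(\N)=K|_S$, with $A$ acting by conjugation on
both sides.
\end{rem}

\subsubsection*{The main theorem}
Let $\Filt^{H,\Sigma(1)}(k)$ be the category of finite-dimensional representations
$(V,\rho)$ of $H$ with a finite decreasing filtration $F^\bullet_\alpha$ of the vector
space $V$ for each $\alpha\in\Sigma(1)$. Its morphisms are the $H$-linear maps that
preserve the filtrations. The isotropy action at $x$ and the filtrations
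\eqref{eq:filtration} of the restriction to $S$ define the functor of \cite{AP},
\[
\Phi:\Vec^G(X)\to\Filt^{H,\Sigma(1)}(k).
\]

\begin{thm}[{{\em cf.} \cite[Theorem 4.10]{AP}}]
\label{thm:main}
Let $(X,x)$ be a neutralizable toroidal spherical $(G,B)$-variety, with any choice of
section of $L\to A$. Then $\Phi$ is fully faithful. An object
$(V,\rho,\{F_\alpha^\bullet\})$ lies in its essential image if and only if it satisfies
{\bf (K)} and
\begin{itemize}
\item[{\bf (C)}] $d\rho(F^i_\alpha\h)\,F^j_\alpha V\subset F^{i+j}_\alpha V$ for all
$\alpha\in\Sigma(1)$ and all $i,j\in\Z$.
\end{itemize}
\end{thm}

\begin{proof}
{\em Step 1.} The functor is fully faithful. A morphism $\Phi(E)\to\Phi(E')$ is
$H$-linear, so it is the fiber of a unique $G$-equivariant map $E\to E'$ over
$X^o=G/H$. By $(*)$ this map is regular on $Y$. By equivariance it is regular on every
translate of $Y$, hence on $X$. The resulting map is equivariant and unique because
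$X^o$ is dense.

\vskip 5pt
\noindent{\em Step 2.} Reduction to $\g$-stability. Condition {\bf (K)} is necessary by
Theorem \ref{thm:Klyachko}, so let $(V,\rho,\{F_\alpha^\bullet\})$ satisfy it. The
representation gives $E^o=G\times^HV$ in $\Vec^G(X^o)$, and the filtrations give $E$ in
$\Vec^Q(Y)$. Both restrict to $Q\times V$ over $Y^o\cong Q$, so $E$ is a $Q$-equivariant
extension of $E^o$ over $Y$. Our object lies in the essential image exactly when $E$ is
the restriction of a $G$-equivariant extension over $X$. (The two actions of $Q$ on
$E$ then agree, since they agree over $Y^o$.) By Proposition \ref{prop:extension}, this
happens exactly when $E$ is $\g$-stable.

\vskip 5pt
\noindent{\em Step 3.} The extension $E$ is $\g$-stable if and only if {\bf (C)} holds.
Let a local section $\sum f_j\otimes\xi_j$ of $Y\times\g$ act on sections of $E^o$ by
$w\mapsto\sum f_j\,\xi_jw$. The sections of $Y\times\q$ preserve $E$, since $E$ is
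$Q$-equivariant. By Proposition \ref{prop:split}, $E$ is therefore $\g$-stable if and only
if the local sections of $K$ preserve it. By \eqref{eq:isotropy}, these act over $Y^o$
through the bundle map
\[
\mu:(K\otimes E)|_{Y^o}\to E|_{Y^o}
\]
given by the isotropy actions $\g_y\otimes E_y\to E_y$. So they preserve $E$ if and only
if $\mu$ is regular on $Y$. Now $\mu$ is $Q$-equivariant, and its fiber at $x$ is
$d\rho:\h\otimes V\to V$. By $(*)$, it is regular if and only if this linear map
preserves the filtrations, which is condition {\bf (C)}.
\end{proof}

\section{Final Remarks}
\label{s:remarks}
Formula \eqref{eq:h} makes condition {\bf (C)} easy to compute.

\begin{ex}
Let $X$ be a toroidal embedding of a connected reductive group $M$, with $G=M\times M$
and $x=e$. For a maximal torus $T_M$ of $M$ we may take $L=T_M\times T_M$ and
$A=T_M\times1$, and $\h$ is the diagonal copy of $\Lie(M)$. By \eqref{eq:h}, a root
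vector with root $\beta$ has filtration degree $\min(\langle\beta,n_\alpha\rangle,0)$.
So {\bf (C)} says that each $F^j_\alpha V$ is stable under the parabolic subalgebra
defined by $n_\alpha$, and that each remaining root vector sends it into
$F_\alpha^{j+\langle\beta,n_\alpha\rangle}V$. These are the conditions of \cite{Kato}.
\end{ex}

Asok and Parson observe that a modified Klyachko construction handles many
non-neutralizable examples, and they leave its scope open ({\em cf.}
\cite[\S5]{AP}). In fact it handles all of them.

Let $(X,x)$ be any toroidal spherical variety. The connected center of $L$ maps onto
$A$, so there is a subtorus $T\subset L$ that maps onto $A$ with finite kernel
$\Gamma=T\cap H$. View each $n_\alpha$ in $\mathrm X_*(T)\otimes\Q$. For $i\in\Q$, define
$F^i_\alpha$ by \eqref{eq:filtration} with $mi$ and $mn_\alpha$ in place of $i$ and
$n_\alpha$, where $m$ is any positive integer that makes both integral. Read
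\eqref{eq:h} with the weights of $T$. Let {\bf (K$'$)} be condition {\bf (K)} with
$i\in\Q$ and gradings by $\mathrm X^*(T)$, together with the requirement that $\Gamma$
act on $V_\chi^\sigma$ through $\chi$.

\begin{thm}
For every toroidal spherical variety $(X,x)$, the fiber at $x$ gives an equivalence
from $\Vec^G(X)$ to the category of finite-dimensional representations of $H$ with
$\Q$-indexed filtrations $F^\bullet_\alpha$ that satisfy {\bf (K$'$)}, and satisfy
{\bf (C)} for all $i,j\in\Q$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{thm:Klyachko} applies to $\Vec^T(S)$, with $V$ a
$\Gamma$-module and $\phi$ a $\Gamma$-linear map. Indeed, a block of $\phi$ is then
non-zero only if $\chi'-\chi$ is trivial on $\Gamma$, that is, a character of $A$. Put
$Q=UT$, so that $Y^o=Q/\Gamma$. Statement $(*)$ follows as before. The proof of
Proposition \ref{prop:split} is unchanged, except that for $g\in T$ the second component
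of $\theta(g,y)$ is the image of $g$ in $A$; this suffices, since
$\Lie(T)\to\mathfrak a$ is an isomorphism. In Step 2 of the proof of Theorem
\ref{thm:main}, both bundles now restrict to $Q\times^\Gamma V$ over $Y^o$. The rest of
that proof applies word for word.
\end{proof}

\begin{ex}
Let $\PGL_2$ act on $X=\mathrm{Sym}^2\pone={\mathbb P}^2$, with $x=\{1,-1\}$. Then $H$ is
the normalizer of a maximal torus, and $X$ is not neutralizable. Take for $T$ the group
of dilations $z\mapsto tz$, so that $\Gamma=\{\pm1\}$ and $n_\alpha=\frac12$. The Lie
algebra $\h$ is spanned by $(z^2-1)\partial_z$, which has filtration degree $-\frac12$.
An equivariant bundle on $X$ thus amounts to a representation of $H$ with a
$\Gamma$-stable filtration indexed by $\frac12\Z$, such that $-1\in\Gamma$ acts on
$\mathrm{gr}^iV$ by $(-1)^{2i}$ and $d\rho(\h)F^iV\subset F^{i-1/2}V$.
\end{ex}

\end{document}
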